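\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Un{\operatorname{U}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\rk{\operatorname{rk}}

\begin{document}

\title{Strongly dense limit groups over global fields}
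\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuillard, Guralnick and Larsen embedded surface groups, and some other residually free groups, as \emph{strongly dense} subgroups of semisimple groups over fields of large enough transcendence degree. We prove that every limit group embeds in the multiplicative group of every central division algebra of large enough degree over any global field. Hence every nonabelian limit group is strongly dense in $\SL_\ell$, for all large primes $\ell$, over $\overline{\Q}$ and over $\overline{\F_p(t)}$. These are the smallest possible algebraically closed fields. One more transcendental gives $\SL_n$ for all large $n$. We also treat compact unitary groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A nonabelian subgroup of a semisimple algebraic group is \emph{strongly dense} if each of its nonabelian subgroups is Zariski-dense. Breuillard, Green, Guralnick and Tao \cite{BGGT} introduced this notion as a refinement of the Tits alternative, and showed that generic free subgroups have the property. Breuillard, Guralnick and Larsen \cite{BGL} then took up two questions: how small can the field be, and which other groups occur?

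For groups that are not free, they proved the following. A finitely generated, centerless, residually free group with irreducible representation varieties is strongly dense in every semisimple group $G$, over fields whose transcendence degree grows with $\dim G$ \cite[Theorem 8.1]{BGL}. For surface groups, transcendence degree $1$ over $\Q$ is enough if $G$ is classical, and transcendence degree $10$ over $\F_p$ is enough if $G=\SL_n$ and $p$ is odd \cite[Theorem 1.4]{BGL}.

The natural class for this problem is that of \emph{limit groups}, the finitely generated fully residually free groups. It contains the free groups, the orientable surface groups, and the doubles of free groups along maximal cyclic subgroups. Dense embeddings of limit groups were found in \cite{BGSS, BaG} by choosing a representation outside countably many subvarieties, a method which gives nothing over a global field. Limit groups are linear over $\Z$ by work of Wise \cite{Wise}, but this does not control the Zariski closures of their subgroups.

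Our main result holds for all limit groups and all global fields.

\begin{theorem}\label{division}
For every limit group $L$ there is an integer $n_0$ with the following property. If $K$ is a global field and $D$ is a central simple $K$-algebra of degree $n\ge n_0$, then $L$ embeds in $D^\times$. Given a finite place $v$ at which $D$ splits, the image can be taken to be discrete in $\GL_n(K_v)$.
\end{theorem}

Division algebras of prime degree have very few algebraic subgroups. This idea, which is central to \cite{BGL} and has its roots in \cite{DS}, leads to the optimal condition on the field.

\begin{theorem}\label{prime}
Let $L$ be a nonabelian limit group, $\ell\ge n_0$ a prime, and $K$ an algebraically closed field. Then $\SL_\ell(K)$ has a strongly dense subgroup isomorphic to $L$ if and only if $K$ is not algebraic over a finite field.
\end{theorem}

\begin{theorem}\label{alln}
Let $L$ be a nonabelian limit group, and let $n$ be large enough in terms of $L$. Let $K$ be algebraically closed, of transcendence degree at least $1$ over $\Q$ or at least $2$ over $\F_p$. Then $\SL_n(K)$ has a strongly dense subgroup isomorphic to $L$.
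\end{theorem}

\begin{theorem}\label{unitary}
Let $L$ be a limit group and $\ell\ge n_0$ a prime. Then $L$ embeds in $\Un(\ell)$, with algebraic entries, so that $L$ acts freely on the sphere $S^{2\ell-1}$ and every nonabelian subgroup of $L$ acts with a spectral gap.
\end{theorem}

One would expect Theorem~\ref{prime} to hold for every semisimple group. We do not prove this. Our method is confined to type $A$ and needs the rank to be large in terms of $L$, so it does not recover the small rank cases of \cite{BGL}. In particular, it does not decide whether surface groups embed in $\PGL_2$ over a global function field; see \cite{FLSS, Button}.

The proof starts by embedding $L$ in a group $\Gamma$ built from a free group by extending the centralizers of elements $c_1,\dots,c_h$. A representation of $\Gamma$ is \emph{regular} if each $c_i$ has distinct eigenvalues. Regular representations over $K_v$ can be approximated by homomorphisms to $D^\times$. So we need an open set of faithful representations over $K_v$ which contains a regular one.

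In Section~\ref{sec:local} we build an open set of faithful representations from a cubulation of $\Gamma$. These representations come with repeated eigenvalues, and $\Hom(\Gamma,\GL_n)$ may be reducible, so it is not clear that they can be made regular. The main step is Theorem~\ref{smoothing}, which says that they can, once a suitable direct summand has been added. This takes the place of the irreducibility hypothesis of \cite{BGL}. It depends on the nonvanishing of a noncommutative rational function, which we prove in Section~\ref{sec:series}.

\section{Towers and Their Representations}\label{sec:towers}

\begin{definition}
Let $\Gamma_0=F$ be a nonabelian free group with finite basis $\cS_0$. A \emph{tower} is a group $\Gamma=\Gamma_h$, where for $1\le i\le h$,
$$\Gamma_i=\Gamma_{i-1}*_{\langle c_i\rangle}A_i,\qquad A_i=\langle c_i\rangle\times B_i.$$
Here $c_i$ generates its own centralizer in $\Gamma_{i-1}$, and $B_i$ is free abelian with a finite nonempty basis $\cS_i$.
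\end{definition}

We use some standard facts. Each $\Gamma_i$ is a limit group with trivial center. Two noncommuting elements of a limit group generate a free group. The groups $A_1,\dots,A_i$ represent the conjugacy classes of noncyclic maximal abelian subgroups of $\Gamma_i$, and $\Gamma_i$ is hyperbolic relative to them \cite{Alibegovic, Dahmani}.

\begin{lemma}
Every limit group embeds in a tower.
\end{lemma}

\begin{proof}
By \cite{KM}, it embeds in a group obtained from a free group by finitely many extensions of centralizers. So it is enough to see that extending a centralizer in a tower gives a tower. This is clear if the centralizer is cyclic. Otherwise it is conjugate to some $A_j$, and the extension amounts to enlarging $B_j$. For $i>j$ the element $c_i$ is not conjugate into $A_j$, so it still generates its centralizer.
\end{proof}

From now on we fix a tower $\Gamma$, and we prove the theorems for $L=\Gamma$. For $i=1,2,\dots$ in turn, let $l$ be minimal such that $c_i$ is conjugate into $\Gamma_l$. Note that $c_i$ is not conjugate into $A_l$. After conjugating $A_i$ by an element of $\Gamma_{i-1}$, we may therefore assume that either $c_i$ is a cyclically reduced element of $F$, or
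\begin{equation}\label{normal}
c_i=b_1g_1\cdots b_sg_s,\qquad s\ge1,\quad b_a\in B_l\setminus\{1\},\quad g_a\in\Gamma_{l-1}\setminus\langle c_l\rangle .
\end{equation}
We write each $b_a$ as a word in $\cS_l$ and each $g_a$ as a word in $\cS_0\cup\dots\cup\cS_{l-1}$. This makes each $c_i$ a definite word in the generators.

Given positive integers $M_1,\dots,M_h$, let $\mu_i\colon B_i\to\Z$ send the $j$th element of $\cS_i$ to $M_i^j$. For fixed $b\ne1$ we have $|\mu_i(b)|\to\infty$ as $M_i\to\infty$. There is a unique retraction $\Gamma\to F$, written $\gamma\mapsto\bar\gamma$, such that $\bar b=\bar c_i^{\,\mu_i(b)}$ for $b\in B_i$. Its restriction to $\Gamma_l$ depends only on $M_1,\dots,M_l$.

\begin{lemma}\label{filling}
Suppose that all $M_i$ are large enough. Then the $\bar c_i$ are nontrivial and are not proper powers, and the groups $\langle\bar c_i\rangle$ are pairwise nonconjugate. Moreover $\bar g_a\notin\langle\bar c_l\rangle$ in each of the expressions \eqref{normal}.
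\end{lemma}

\begin{proof}
The retraction is the quotient by the normal closure of the subgroups $N_i=\{bc_i^{-\mu_i(b)}: b\in B_i\}$. For large $M_i$, these avoid any given finite set of nontrivial elements. By Osin's filling theorem \cite[Theorem 1.1]{Osin}, the groups $A_i/N_i\cong\Z$ then inject into the quotient $F$, the quotient is hyperbolic relative to them, and any given finite set of nontrivial elements survives. So the $\langle\bar c_i\rangle$ form a malnormal family, and the commutators $[g_a,c_l]$ survive.
\end{proof}

We always assume that the $M_i$ are this large. They will be fixed in Lemma~\ref{isolated}, in terms of $\Gamma$ alone. The next lemma is a form of Wise's theorem that limit groups are virtually special \cite{Wise}.

\begin{lemma}\label{cube}
There is a compact nonpositively curved cube complex $C$ with $\pi_1C=\Gamma$. It has a finite cover $C'$ with a local isometry to the Salvetti complex of a finitely generated right-angled Artin group.
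\end{lemma}

\begin{proof}
Start with a rose, and suppose that $C_{i-1}$ has been built for $\Gamma_{i-1}$. The subgroup $\langle c_i\rangle$ is full and relatively quasiconvex. By \cite[Theorem 1.1]{SW}, it is represented by a local isometry $Z\to C_{i-1}$ of compact cube complexes. Join $C_{i-1}$ to $Z\times(S^1)^{|\cS_i|}$ by a copy of $Z\times[0,1]$. Both attaching maps are local isometries, so the result $C_i$ is nonpositively curved.

A compact nonpositively curved cube complex whose fundamental group is hyperbolic relative to abelian subgroups has a finite special cover \cite[Theorem 1.2, Corollary 1.3]{Reyes}. By \cite{HW}, a further finite cover has the required local isometry.
\end{proof}

A representation $\rho\colon\Gamma\to\GL_n(k)$ is \emph{regular} if each $\rho(c_i)$ has $n$ distinct eigenvalues in $\bar k$. In that case
\begin{equation}\label{coords}
\rho(z)=f_z(\rho(c_i))\qquad(z\in\cS_i,\ i\ge1)
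\end{equation}
for polynomials $f_z$ over $k$ of degree less than $n$. Conversely, choose elements $\rho(x)$, $x\in\cS_0$, of any $k$-algebra, and choose such polynomials $f_z$. Then \eqref{coords} defines a homomorphism on $\Gamma$ inductively, provided that all the generators receive invertible values. For the algebra $\Mat_n$, these choices form an open subset $\cR_n$ of an affine space.

\section{Some Representations over Local Fields}\label{sec:local}

In Sections \ref{sec:local}--\ref{sec:series}, $k$ is a nonarchimedean local field with ring of integers $\cO$ and uniformizer $\varpi$. Matrices carry the sup norm.

Over the reals, cubulated hyperbolic groups have open sets of discrete faithful representations by \cite{DFWZ}. For other discrete groups over nonarchimedean fields, see \cite{Tsouvalas}. Our construction is modeled on the blockade (PXP) operators of spin chains. Modulo $\varpi$, it becomes the usual finite automaton that recognizes geodesics in a right-angled Artin group.

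Fix $d\in\{3,4\}$ invertible in $k$. Let $\Sigma$ be the graph defining the Artin group $A(\Sigma)$ of Lemma~\ref{cube}. Let $\cH$ be the tensor product of copies of $k^d$, one for each vertex of $\Sigma$. For a vertex $s$, let $\cB_s\subset\End(\cH)$ be the tensor product of $\Mat_d$ at $s$, the scalars at the neighbors of $s$, and the diagonal matrices at all other vertices. If $s$ and $s'$ are adjacent, then $\cB_s$ and $\cB_{s'}$ commute. So each point $g=(g_s)$ of the irreducible variety $\cP=\prod_s\cB_s^\times$ defines a representation $\psi_g$ of $A(\Sigma)$ on $\cH$.

\begin{lemma}\label{semisimple}
For each $\gamma\in A(\Sigma)$, the matrix $\psi_g(\gamma)$ is diagonalizable over $\bar k$ for all $g$ in a dense Zariski-open subset of $\cP$.
\end{lemma}

\begin{proof}
The condition is constructible. So it is enough to check it on a Zariski-dense set of points over some extension field. Take indeterminates $y_s,z_s$, and put $k_1=\bar k(y_s,z_s)$ and $k_0=\bar k(y_s^d,z_s^d)$. Let $\zeta$ be a primitive $d$th root of unity. Let $P_s$ act on the factor at $s$ as $y_s\operatorname{diag}(1,\zeta,\dots,\zeta^{d-1})$, and let $Q_s$ act there as $z_s$ times the cyclic shift.

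The monomials in the $P_s$ and $Q_s$ are linearly independent over $\bar k$. Up to roots of unity, they multiply like commuting monomials. So they span a domain, and their $k_0$-span $\mathcal Q$ is a division algebra whose dimension over $k_0$ is a power of $d$. Every element of $\mathcal Q$ is therefore separable over $k_0$, and hence diagonalizable. Finally, $\mathcal Q\cap(\cB_s\otimes k_1)$ spans $\cB_s\otimes k_1$ over $k_1$. So the points $g$ with all $g_s\in\mathcal Q$ are Zariski-dense.
\end{proof}

\begin{lemma}\label{automaton}
There is a nonempty open subset of $\cP(k)$ on which $\|\psi_g(\gamma)\|=|\varpi|^{-|\gamma|}$ for all $\gamma\in A(\Sigma)$. Here $|\gamma|$ is the word length.
\end{lemma}

\begin{proof}
In $k^d$ put $e_+=e_1+e_2$ and $e_-=e_1+e_3$. Define rank one idempotents
$$\varepsilon=e_1\otimes e_1^*,\qquad\theta_+=e_+\otimes(e_1^*-e_3^*),\qquad\theta_-=e_-\otimes(e_1^*-e_2^*).$$
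Then $\varepsilon$ sends each of $e_1,e_+,e_-$ to $e_1$. The map $\theta_\pm$ sends $e_1$ and $e_\pm$ to $e_\pm$, and kills $e_\mp$. Put
$$u=\varpi^{-1}\theta_++\varpi\theta_-+(1-\theta_+-\theta_-).$$
For $a\in\Mat_d$, let $[a]_s\in\cB_s$ act as $a$ at $s$, as $1$ at the neighbors of $s$, and as $\varepsilon$ elsewhere. Take $g_s=1+[u-1]_s$, so that $g_s^{-1}=1+[u^{-1}-1]_s$. Then the matrices $\varpi g_s^{\pm1}$ are integral, and
$$\varpi g_s^{\pm1}\equiv[\theta_\pm]_s\pmod\varpi .$$
These conditions define our open set.

We must show that the product of the $[\theta_\pm]_s$ along a geodesic word is nonzero modulo $\varpi$. Apply the letters one at a time to $e_1\otimes\dots\otimes e_1$. As long as the result is nonzero, it is a tensor product of vectors from $\{e_1,e_+,e_-\}$. The letter $s^{\pm1}$ kills it only if the factor at $s$ is $e_\mp$. That happens only if $s^{\mp1}$ was applied earlier and all letters since then are neighbors of $s$. But then the word is not geodesic.
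\end{proof}

Restrict $\psi_g$ to $\pi_1C'$ and induce to $\Gamma$. This gives a representation $\sigma_g$, whose dimension $N$ depends only on $\Gamma$ and $d$. We call a representation of $\Gamma$ over $k$ \emph{tame} if, for each $i$, its restriction to $A_i$ is a limit of representations of $A_i$ over $k$ in which $c_i$ has distinct eigenvalues.

\begin{proposition}\label{robust}
There is a nonempty open set $\Omega\subset\cP(k)$ such that for all $g\in\Omega$:
\begin{enumerate}
\item $\sigma_g$ is tame;
\item for every $\pi\colon\Gamma\to\GL_m(\cO)$, all representations of $\Gamma$ close enough to $\sigma_g\oplus\pi$ are faithful and have discrete image.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Mackey's formula, $\sigma_g|_{A_i}$ is a sum of representations induced from finite index subgroups $A'\subset A_i$, each acting on $\cH$ through $\psi_g$. By Lemma~\ref{semisimple}, for $g$ in a dense Zariski-open set, each $A'$ generates an \'etale subalgebra of $\End(\cH)$. Then $\sigma_g|_{A_i}$ is a sum of representations induced from characters $A'\to k'^\times$, with $k'/k$ finite and separable.

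In a suitable basis of $A_i$, such a summand is given by multiplication by $t_1,\dots,t_r$ on $k'[t_1,\dots,t_r]/(t_j^{e_j}-\lambda_j)$. Replace each $t^{e_j}-\lambda_j$ by a nearby separable monic polynomial. After this perturbation, $A_i$ acts through the regular representation of an \'etale $k$-algebra of dimension $N$. Elements with distinct eigenvalues are dense in that algebra. Since $c_i$ belongs to a basis of $A_i$, we can move its image to such an element.

(2) Let $g$ be as in Lemma~\ref{automaton}. Each oriented edge of $C'$ is labeled by a letter $s^{\pm1}$. To a vertex of $C$ we attach the direct sum of copies of $\cH$ indexed by its preimages in $C'$. To an oriented edge $e$ of $C$ we attach the block monomial matrix $\tau_e$ whose blocks $g_s^{\pm1}$ are given by the labels of the lifts of $e$. This is a flat connection on $C$ with holonomy $\sigma_g$.

Let $e_1\cdots e_n$ be a shortest edge loop at the base vertex representing $\gamma\ne1$. A local isometry induces a convex embedding of universal covers. So the lifts of this loop are labeled by geodesic words, and the product of the integral matrices $\varpi\tau_{e_j}$ is nonzero modulo $\varpi$.

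Fix a maximal tree in $C$. Every $\rho\colon\Gamma\to\GL_{N+m}(k)$ is the holonomy of a unique flat connection $(\tau_e^\rho)$ which equals $\tau_e\oplus1$ on the tree, and this connection depends continuously on $\rho$. For $\rho=\sigma_g\oplus\pi$ it has the form $\tau_e\oplus\pi_e$ with $\pi_e\in\GL_m(\cO)$. So for all nearby $\rho$ and all oriented edges $e$, we have $\varpi\tau_e^\rho\equiv\varpi\tau_e\oplus0\pmod\varpi$. It follows that $\|\rho(\gamma)\|=|\varpi|^{-n}$, which proves (2).

We take for $\Omega$ the intersection of the two open sets.
\end{proof}

\section{Deformations}\label{sec:deform}

The goal of this section and the next is the following result.

\begin{theorem}\label{smoothing}
Let $\sigma\colon\Gamma\to\GL(V)$ be a tame representation over $k$. For all large $m$ there is $\pi\colon\Gamma\to\GL_m(\cO)$ such that $\sigma\oplus\pi$ is a limit of regular representations over $k$.
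\end{theorem}

We will take $\pi$ to factor through the retraction $\Gamma\to F$. Let $\chi$ be the product of the characteristic polynomials of the $\sigma(c_i)$. We call $\pi\colon F\to\GL(W)$ \emph{admissible} if all the $\chi(\pi(\bar c_i))$ are invertible. By Borel's theorem \cite{Borel}, nontrivial word maps on $\SL_m$ are dominant. So if $\dim W\ge2$, then a generic $\pi$ is admissible, and each $\pi(\bar c_i)$ has distinct eigenvalues.

Fix an admissible $\pi$. Take families $X=(X_x)$ and $Y=(Y_x)$ of small elements of $\Hom(W,V)$ and $\Hom(V,W)$ respectively, indexed by $x\in\cS_0$. For each $z\in\cS_1\cup\dots\cup\cS_h$, take $\alpha_z$ close to $\sigma(z)$. From these data we define a representation $\rho$, on $V\oplus W$, of the free group on $\cS_0\cup\dots\cup\cS_h$. First put
$$\rho(x)=\begin{pmatrix}\sigma(x)&X_x\\ Y_x&\pi(x)\end{pmatrix}\qquad(x\in\cS_0).$$
Suppose that $\rho$ is defined on $\cS_0,\dots,\cS_{i-1}$. The spectra of $\sigma(c_i)$ and $\pi(\bar c_i)$ are disjoint. So, by the implicit function theorem, there are unique small $U_i,U_i'$ such that
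\begin{equation}\label{block}
\rho(c_i)=G_i(\beta_i\oplus\delta_i)G_i^{-1},\qquad G_i=\begin{pmatrix}1&U_i\\ U_i'&1\end{pmatrix},
\end{equation}
for some $\beta_i$ and $\delta_i$. For $z\in\cS_i$ we put
$$\rho(z)=G_i(\alpha_z\oplus\delta_i^{\mu_i(z)})G_i^{-1}.$$
All these matrices are analytic functions of $(X,Y,\alpha)$.

Take $\alpha_z=\sigma(z)$ for the moment. Conjugation by $t\oplus1$ replaces $(X,Y)$ by $(tX,t^{-1}Y)$ and does not change $\beta_i$. So the Taylor series of $\beta_i$ in $(X,Y)$ has only terms of bidegree $(j,j)$:
\begin{equation}\label{taylor}
\beta_i=\sigma(c_i)+q_i(X,Y)+(\text{terms of bidegree }(j,j),\ j\ge2).
\end{equation}
This defines a bilinear map $q=(q_1,\dots,q_h)$ with values in $\End(V)^h$.

\begin{proposition}\label{onto}
Let $\sigma$ be any representation of $\Gamma$ over $k$. For all large $m$, there are an admissible $\pi$ of dimension $m$ and a family $Y$ such that $X\mapsto q(X,Y)$ is surjective.
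\end{proposition}

\begin{proof}[Proof of Theorem~\ref{smoothing}]
Surjectivity is a Zariski-open condition on $(\pi,Y)$, and $\GL_m(\cO)$ is Zariski-dense. So we may assume that $\pi$ takes values in $\GL_m(\cO)$ and that each $\pi(\bar c_i)$ has distinct eigenvalues. After scaling, $Y$ is as small as we wish.

By \eqref{taylor}, when $\alpha=\sigma$ the map $X\mapsto(\beta_i)$ sends $0$ to $(\sigma(c_i))$, and its differential there is $q(\cdot,Y)$. As $\sigma$ is tame, we can choose homomorphisms $\alpha_i\colon A_i\to\GL(V)$, very close to $\sigma|_{A_i}$, such that $\alpha_i(c_i)$ has distinct eigenvalues. Put $\alpha_z=\alpha_i(z)$ for $z\in\cS_i$. By the implicit function theorem, there is a small $X$ with $\beta_i=\alpha_i(c_i)$ for all $i$.

For this $X$, the matrices $\rho(c_i)$ and $\rho(z)$, $z\in\cS_i$, commute with one another. So $\rho$ is a representation of $\Gamma$. It is close to $\sigma\oplus\pi$, and it is regular by \eqref{block}.
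\end{proof}

To prove Proposition~\ref{onto} we need a formula for $q$. Let $R_i$ be the ring obtained from the group ring $kF$ by formally inverting $\chi(\bar c_l)$ for $l\le i$. Let $E=\End(V)^{\mathrm{op}}$. The ring $R_h\otimes E$ acts on $\Hom(V,W)$ on the left and on $\Hom(W,V)$ on the right, by
$$(f\otimes a)\cdot Y=\pi(f)Ya,\qquad X\cdot(f\otimes a)=aX\pi(f).$$
The two actions are adjoint for the pairing $\tr(XY)$. Put
$$J_i=\sigma(c_i)-\bar c_i\in kF\otimes E .$$
This element divides $\chi(\sigma(c_i))-\chi(\bar c_i)=-\chi(\bar c_i)$ in a commutative subring, so it is invertible in $R_i\otimes E$. For $b\in B_i$, put
$$T_b=(\sigma(b)-\bar b)J_i^{-1}.$$

We keep $\alpha=\sigma$. For a word $w$, let $X(w)$ and $Y(w)$ be the linear terms of the two off-diagonal blocks of $\rho(w)$. Let $P(w)$ be the bilinear term of the upper left block. Multiplying matrices gives
\begin{equation}\label{cocycle}
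\begin{aligned}
X(ww')&=\sigma(w)X(w')+X(w)\pi(\bar w'),\\
Y(ww')&=Y(w)\sigma(w')+\pi(\bar w)Y(w'),\\
P(ww')&=P(w)\sigma(w')+\sigma(w)P(w')+X(w)Y(w').
\end{aligned}
\end{equation}
By \eqref{block}, the linear terms of $U_i$ and $U_i'$ are $-X(c_i)\cdot J_i^{-1}$ and $J_i^{-1}\cdot Y(c_i)$. Hence, for any word $b$ in $\cS_i$,
\begin{equation}\label{torus}
\begin{gathered}
X(b)=X(c_i)\cdot T_b,\qquad Y(b)=T_b\cdot Y(c_i),\\
P(b)=-X(b)\,(J_i^{-1}\cdot Y(c_i)),
\end{gathered}
\end{equation}
and
\begin{equation}\label{q}
q_i=P(c_i)+X(c_i)\,(J_i^{-1}\cdot Y(c_i)).
\end{equation}

Let $w$ be a word in $\cS_0\cup\dots\cup\cS_i$. These formulas show that
$$Y(w)=\sum_{x\in\cS_0}\partial_x(w)\cdot Y_x,\qquad X(w)=\sum_{x\in\cS_0}X_x\cdot\partial'_x(w),$$
for elements $\partial_x(w),\partial_x'(w)\in R_i\otimes E$ which do not depend on $\pi$. They are twisted Fox derivatives. We have $\partial_x(x')=\delta_{xx'}$ for $x'\in\cS_0$, and
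\begin{equation}\label{fox}
\partial_x(ww')=\sigma(w')\partial_x(w)+\bar w\,\partial_x(w'),\qquad\partial_x(b)=T_b\,\partial_x(c_i).
\end{equation}
The rules for $\partial_x'$ are obtained by reversing the order of all products.

We say that a bilinear form in $(X,Y)$ has \emph{level $i$} if it equals
$$\sum_{x',x\in\cS_0}\tr\bigl(X_{x'}\,(Q_{x'x}\cdot Y_x)\bigr)$$
for elements $Q_{x'x}\in R_i\otimes E$ which do not depend on $\pi$. By \eqref{cocycle} and \eqref{torus}, the form $\tr(\nu P(w))$ has level $i$ for every $\nu\in\End(V)$. By \eqref{q}, so does $\tr(\nu q_i)$.

\section{Series on the Free Group}\label{sec:series}

Fix a bi-invariant order on $F$. The formal sums $\sum\lambda_ff$ over $k$ with well-ordered support form a division ring $\cD$, by the theorem of Malcev and Neumann \cite{Neumann}. The inclusion $kF\subset\cD$ extends to a homomorphism $R_h\to\cD$. So each element of $R_h\otimes E$ gives a series on $F$ with coefficients in $E$. For example,
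\begin{equation}\label{geometric}
J_i^{-1}=\pm\sum_n\sigma(c_i)^{-n-1}\bar c_i^{\,n},
\end{equation}
where the sum is over $n\ge0$ if $\bar c_i>1$, and over $n<0$ otherwise. If $n$ lies strictly between $0$ and $\mu_i(b)$, then exactly one of $n$ and $n-\mu_i(b)$ is in the range of summation. So for such $n$, the coefficient of $T_b$ at $\bar c_i^{\,n}$ is a unit of $E$.

We call a subset of $F$ \emph{$i$-thin} if it lies in a finite union of finite products, each factor of which is a single element or one of the groups $\langle\bar c_l\rangle$ with $l\le i$. Since $\chi(\bar c_l)^{-1}$ is a Laurent series in $\bar c_l$, every element of $R_i\otimes E$ has $i$-thin support.

An \emph{$i$-line} is a translate of the axis of $\bar c_i$ in the Cayley tree of $F$. By Lemma~\ref{filling}, the stabilizer of this axis is $\langle\bar c_i\rangle$, and an $i$-line is never an $l$-line for $l\ne i$. In a free group, two distinct axes overlap in length at most the sum of the two translation lengths. So, among lines of types at most $i$, the nearest point projection of one line to another has bounded diameter. The bound depends only on $M_1,\dots,M_{i-1}$.

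\begin{lemma}\label{thin}
Let $\Theta\subset F$ be $(i-1)$-thin. For any $i$-line $\Lambda$, any $f\in F$ and any $\theta\in\Theta$, the projections of $f$ and $f\theta$ to $\Lambda$ are at a distance bounded independently of $\Lambda$, $f$ and $\theta$.
\end{lemma}

\begin{proof}
By the triangle inequality, we may assume that $\Theta$ is a single element or a group $\langle\bar c_l\rangle$ with $l<i$. The first case holds because projections do not increase distances. In the second, $f$ and $f\theta$ lie within bounded distance of the same $l$-line.
\end{proof}

The next lemma is a big powers argument in the manner of Baumslag \cite{Baumslag}.

\begin{lemma}\label{isolated}
We can choose $M_1,\dots,M_h$, independently of $k$ and $\sigma$, so that for each $i$ there are $x_i,x_i'\in\cS_0$ and $f_i,f_i'\in F$ with the following properties.
\begin{enumerate}
\item The coefficient of $\partial_{x_i}(c_i)$ at $f_i$ is a unit, and its other coefficients on $\langle\bar c_i\rangle f_i$ vanish.
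\item The coefficient of $\partial'_{x_i'}(c_i)$ at $f_i'$ is a unit, and its other coefficients on $f_i'\langle\bar c_i\rangle$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1). The proof of (2) is the same, with all products reversed.

Suppose first that $c_i\in F$, and let $x$ be a generator occurring in it. By \eqref{fox}, $\partial_x(c_i)$ has one term for each $x$-edge in a fundamental segment of the axis of $c_i$. This term is a unit times the origin of the edge. These edges lie in distinct $\langle c_i\rangle$-orbits, so (1) holds.

We now choose the $M_l$ in increasing order of $l$. Suppose that $M_1,\dots,M_{l-1}$ have been chosen and that (1) holds for all $c_i\in\Gamma_{l-1}$, in particular for $c_l$. Let $c_i$ be as in \eqref{normal}. We show that (1) holds with $x_i=x_l=:x$ once $M_l$ is large. Below, ``bounded'' means bounded independently of $M_l$, $k$ and $\sigma$.

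Let $\gamma_a$ be the part of the word \eqref{normal} that precedes $b_a$. Extend the indices to $\Z$ by $b_{a+s}=b_a$, $g_{a+s}=g_a$ and $\gamma_{a+s}=c_i\gamma_a$. By \eqref{fox}, we have $\partial_x(c_i)=\sum_{a=1}^s(\xi_a+\eta_a)$, where, up to left multiplication by units of $E$,
$$\xi_a=\bar\gamma_a\,T_{b_a}\,\partial_x(c_l),\qquad\eta_a=\bar\gamma_a\bar b_a\,\partial_x(g_a).$$
The supports of $\partial_x(c_l)$ and of the $\partial_x(g_a)$ lie in an $(l-1)$-thin set $\Theta$ which depends only on $M_1,\dots,M_{l-1}$. So for $j\in\Z$, the series $\bar c_i^{\,j}\xi_a$ and $\bar c_i^{\,j}\eta_a$ are supported in $\bar\gamma_{a+js}\langle\bar c_l\rangle\Theta$.

Let $\Lambda_a$ be the translate by $\bar\gamma_a$ of the axis of $\bar c_l$. Consecutive lines are distinct, because $\bar g_a\notin\langle\bar c_l\rangle$. So the projection of $\Lambda_{a-1}$ to $\Lambda_a$ lies within bounded distance of $\bar\gamma_a$, and that of $\Lambda_{a+1}$ lies within bounded distance of $\bar\gamma_a\bar b_a$. Let $I_a\subset\Lambda_a$ be the segment between these two projections. Its length tends to infinity with $M_l$.

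Every edge of $I_a$ separates $\Lambda_{a-1}$ from $\Lambda_{a+1}$. Orient these edges towards $\Lambda_{a+1}$. Then $I_{a+1}$ lies in front of every edge of $I_a$, and $I_a$ lies behind every edge of $I_{a+1}$. So the half-trees in front of these edges are nested. It follows that all $\Lambda_a$ with $a\ge2$ lie in front of every edge of $I_1$, and all $\Lambda_a$ with $a\le0$ lie behind every edge of $I_1$.

Put $n=\lfloor\mu_l(b_1)/2\rfloor$ and $f_i=\bar\gamma_1\bar c_l^{\,n}f_l$. The projection of $f_i$ to $\Lambda_1$ is within bounded distance of the midpoint of $I_1$. By Lemma~\ref{thin}, for large $M_l$ the element $f_i$ lies neither in $\bar\gamma_a\langle\bar c_l\rangle\Theta$ for any $a\ne1$, nor in $\bar\gamma_1\bar b_1\Theta$. So among all the series $\bar c_i^{\,j}\xi_a$ and $\bar c_i^{\,j}\eta_a$, only $\xi_1$ can have a nonzero coefficient at $f_i$. By (1) for $c_l$, this coefficient is a unit times the coefficient of $T_{b_1}$ at $\bar c_l^{\,n}$ times the coefficient of $\partial_x(c_l)$ at $f_l$. It is therefore a unit.
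\end{proof}

\begin{lemma}\label{pole}
If $0\ne\nu\in E$, then the support of $\partial'_{x_i'}(c_i)\,\nu\,J_i^{-1}\,\partial_{x_i}(c_i)$ is not $(i-1)$-thin.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the translate by $f_i'$ of the axis of $\bar c_i$. Let $n$ be in the range of summation of \eqref{geometric}, with $|n|$ large, and put $y_n=f_i'\bar c_i^{\,n}f_i$. The projections of $1$ and $y_n$ to $\Lambda$ are at distance at least $|n|-O(1)$. By Lemma~\ref{thin}, it is enough to show that the coefficient at $y_n$ is nonzero.

Suppose that $y_n=f'\bar c_i^{\,j}f$, with $f'$ in the support of $\partial'_{x_i'}(c_i)$ and $f$ in the support of $\partial_{x_i}(c_i)$. Both supports are $(i-1)$-thin. If $f'\notin f_i'\langle\bar c_i\rangle$, then $f'$ and $f'\bar c_i^{\,j}$ lie within bounded distance of an $i$-line other than $\Lambda$. Each step of the sequence $1,\ f',\ f'\bar c_i^{\,j},\ y_n$ then moves the projection to $\Lambda$ by a bounded amount. This is impossible for large $|n|$.

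So $f'\in f_i'\langle\bar c_i\rangle$, and hence $f\in\langle\bar c_i\rangle f_i$. Lemma~\ref{isolated} now gives $f'=f_i'$, $f=f_i$ and $j=n$. The coefficient at $y_n$ is thus $\nu$ multiplied on both sides by units.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onto}]
Let $(\nu_1,\dots,\nu_h)\in\End(V)^h$ be nonzero. We claim that the form $\sum_l\tr(\nu_lq_l)$ is nonzero for some admissible $\pi$. Let $i$ be the largest index with $\nu_i\ne0$. By \eqref{q}, this form is the sum of $\tr\bigl(X(c_i)\,(\nu_iJ_i^{-1}\cdot Y(c_i))\bigr)$ and a form of level $i-1$. So its coefficient $Q=Q_{x_i'x_i}$ satisfies
$$Q\in\partial'_{x_i'}(c_i)\,\nu_i\,J_i^{-1}\,\partial_{x_i}(c_i)+R_{i-1}\otimes E .$$
By Lemma~\ref{pole}, the image of $Q$ in $\cD\otimes E$ is nonzero.

In a basis of $E$, the components of $Q$ are noncommutative rational expressions in $\cS_0$. They are defined at every admissible $\pi$. We use Amitsur's theorem \cite{Amitsur}; see also \cite[\S\S8.2--8.3]{Rowen}. It says that if a rational expression over an infinite field $k$ vanishes on generic matrices of every large size, then it vanishes, wherever it is defined, in every division $k$-algebra. So $Q$ acts nontrivially on $\Hom(V,W)$ for some admissible $\pi$. This proves the claim.

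By the claim, there are triples $(\pi_a,X_a,Y_a)$ whose values $q(X_a,Y_a)$ form a basis of $\End(V)^h$. Put $\pi=\bigoplus\pi_a$ and $Y=\bigoplus Y_a$. Formulas \eqref{cocycle}--\eqref{q} give $q(\bigoplus t_aX_a,Y)=\sum t_aq(X_a,Y_a)$, so $q(\cdot,Y)$ is surjective. It remains surjective if we add to $\pi$ an admissible summand of any dimension at least $2$.
\end{proof}

\section{Main Theorems}

We first combine the preceding sections, keeping track of uniformity.

\begin{proposition}\label{local}
There is $n_0\ge3$, depending only on $\Gamma$, with the following property. For every nonarchimedean local field $k$ and every $n\ge n_0$, some nonempty open subset of $\cR_n(k)$ gives only faithful representations with discrete image.
\end{proposition}

\begin{proof}
Fix $d$, and consider $q$ for the family $\sigma_g$. By \eqref{cocycle}--\eqref{q}, the matrix of $q(\cdot,Y)$ consists of rational functions of $(g,\pi,Y)$ with integer coefficients. In each characteristic not dividing $d$, Proposition~\ref{onto} gives an $m$ for which this matrix is generically surjective. The value of $m$ found in characteristic $0$ works in all but finitely many characteristics. If $m$ works, then so does every $m'\ge m+2$. Hence there is $m_0$, depending only on $\Gamma$, such that $q(\cdot,Y)$ is generically surjective for all $m\ge m_0$ and all $k$.

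Let $n=N+m$ with $m\ge m_0$. The set $\Omega$ of Proposition~\ref{robust} is Zariski-dense. So there is $g\in\Omega$ for which the proof of Theorem~\ref{smoothing} applies to $\sigma_g$ with this $m$. We obtain a regular representation in the neighborhood given by Proposition~\ref{robust}(2). It comes from a point of $\cR_n(k)$, and we take a small neighborhood of that point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{division}]
The algebra $D$ splits at almost all places. Let $v$ be a finite one. Then $D$ is dense in $\Mat_n(K_v)$, and $K$ is dense in $K_v$. So the open set of Proposition~\ref{local} contains a point with all $\rho(x)\in D$ and all $f_z$ defined over $K$. By \eqref{coords}, the resulting representation takes values in $D^\times$.
\end{proof}

To pass to strong density, we need two facts about algebraic groups. The second is essentially \cite[Lemma 3.1]{BGL}.

\begin{lemma}\label{rank}
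Over an algebraically closed field, let $H\subset\SL_n$ be a connected closed subgroup which acts irreducibly and has rank greater than $n/2$. Then $H=\SL_n$.
\end{lemma}

\begin{proof}
The group $H$ is semisimple. If it had two or more simple factors, of ranks $r_a$, then $n\ge\prod(r_a+1)\ge2\sum r_a$. So $H$ is simple, of rank $r>n/2$. A simple group of rank $r$ has a nontrivial irreducible module of dimension less than $2r$ only if it has type $A_r$ and the dimension is $r+1$; see \cite{Lubeck}.
\end{proof}

\begin{lemma}\label{anisotropic}
Let $D$ be a central division algebra of prime degree $\ell\ge3$ over a field $K$. Let $\Delta\subset D^\times$ be a nonabelian free group. Then $[\Delta,\Delta]$ is Zariski-dense in $\SL_\ell(\overline K)$.
\end{lemma}

\begin{proof}
Let $H$ be the identity component of the closure of $[\Delta,\Delta]$. It is a smooth $K$-subgroup of $\SL_1(D)$. Proper subalgebras of $D$ are commutative, so $H(K)$ spans $D$. Hence $H$ acts irreducibly on $\overline K^\ell$, and it contains a nontrivial $K$-torus.

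This torus lies in the norm one torus of a separable field extension of degree $\ell$. The Galois group of that extension contains an $\ell$-cycle, so the norm one torus has no proper nontrivial $K$-subtorus. Thus $\rk H=\ell-1$, and Lemma~\ref{rank} applies.
\end{proof}

The abelianization of $\Gamma$ is free on $\cS_0\cup\dots\cup\cS_h$. So over an algebraically closed field, any representation of $\Gamma$ can be twisted by a character so as to have determinant $1$. This does not change it on commutators. It preserves faithfulness, because $\Gamma$ has trivial center.

\begin{proof}[Proof of Theorem~\ref{prime}]
If $K$ is algebraic over a finite field, then $\SL_\ell(K)$ is a torsion group. Otherwise $K$ contains a global field, over which there is a central division algebra $D$ of degree $\ell$. Embed $\Gamma$ in $D^\times\subset\GL_\ell(K)$ by Theorem~\ref{division}, and twist into $\SL_\ell(K)$. Every nonabelian subgroup of $\Gamma$ contains a nonabelian free group, so it is Zariski-dense by Lemma~\ref{anisotropic}.
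\end{proof}

For general $n$ we follow the strategy of \cite[\S6]{BGL}, and draw a curve through several block diagonal representations.

\begin{lemma}\label{partition}
Let $n$ be large enough in terms of $n_0$. For each $1\le j\le n/2$ we can write $n=\ell_1+\dots+\ell_r+e$, where the $\ell_a$ are primes greater than $\max(j,n_0)$ and $0\le e<j$. For $j=\lfloor n/2\rfloor$ we can take $r=1$ and $\ell_1>3n/4$.
\end{lemma}

\begin{proof}
Choose $j_0\ge n_0$ such that $(3y/4,y]$ contains a prime for all $y\ge j_0$. For $j\le j_0$, write $n$ as a nonnegative combination of two fixed primes greater than $j_0$. For $j>j_0$, take a prime $\ell\in(j,2j]$, and write $n=a\ell+y$ with $2j\le y<4j$ and $a\ge0$ minimal. Then take one more prime in $(3y/4,y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alln}]
The field $K$ contains $k(t)$, where $k$ is now the algebraic closure of a global field. Let $\ell\ge n_0$ be prime. Call a point of $\cR_\ell(k)$ \emph{good} if its representation is faithful and the closure of every nonabelian subgroup contains $\SL_\ell$. The points found in the proof of Theorem~\ref{division}, for a division algebra of degree $\ell$, are good. They are dense in a $v$-adic open set, so good points are Zariski-dense.

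Every representation that factors through the retraction comes from $\cR_\ell$. So by Borel's theorem, no $c_i$ has a constant eigenvalue on $\cR_\ell$. For each $j\le n/2$, take the decomposition of Lemma~\ref{partition}. Choose good points of $\cR_{\ell_1},\dots,\cR_{\ell_r}$ such that, for each $i$, the spectra of $c_i$ are pairwise disjoint and do not contain $1$. Let $\rho_j$ be the sum of these representations and of $e$ trivial ones. By the Chinese remainder theorem, $\rho_j$ comes from a point of $\cR_n(k)$.

By Lagrange interpolation, there is a point of $\cR_n(k(t))$ which specializes to each of these points. Let $\rho$ be its representation, which is faithful. Every nonabelian subgroup of $\Gamma$ contains a nonabelian subgroup $\Delta\subset[\Gamma,\Gamma]$ such that the closure $H$ of $\rho(\Delta)$ is connected. We show that $H=\SL_n$.

Grassmannians are complete. So if $H$ had an invariant subspace of dimension $j$ or $n-j$, then so would $\rho_j(\Delta)$. But the composition factors of $\rho_j(\Delta)$ have dimensions $\ell_a>j$, apart from $e<j$ trivial ones. Hence $H$ acts irreducibly.

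The characteristic polynomials of the elements of $\rho(\Delta)$ lie in a variety of dimension $\rk H$. This dimension cannot increase under specialization. Taking $j=\lfloor n/2\rfloor$, we get $\rk H\ge3n/4-1>n/2$. So $H=\SL_n$ by Lemma~\ref{rank}. It remains to twist $\rho$ into $\SL_n(K)$.
\end{proof}

\section{Compact Groups}

The same approximation works in outer forms, and in particular in compact ones. For free groups, free actions on spheres were obtained from such forms in \cite{DS}.

\begin{proof}[Proof of Theorem~\ref{unitary}]
Let $K$ be an imaginary quadratic field. There is a central division algebra $D$ of degree $\ell$ over $K$ with a positive involution $*$ of the second kind \cite[\S21]{Mumford}. The group $\Un(D)=\{u:uu^*=1\}$ embeds in $\Un(\ell)$ with algebraic entries.

Let $p$ be a prime which splits in $K$, into places $v$ and $v'$ at which $D$ splits. Then $D\otimes\Q_p=\Mat_\ell(\Q_p)\times\Mat_\ell(\Q_p)^{\mathrm{op}}$, and $*$ exchanges the two factors. Take a point of the open set in Proposition~\ref{local} for $k=\Q_p$, with representation $\rho_0$ and polynomials $f_z$. By the proof of that proposition, we may assume that all representations near $\rho_0$ are faithful. We approximate $\rho_0$ at $v$ by a homomorphism $\rho\colon\Gamma\to\Un(D)$.

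The Cayley transforms $(1+s)(1-s)^{-1}$ of the elements $s\in D$ with $s^*=-s$ are unitary, and they are dense in $\GL_\ell(K_v)$. This takes care of $\cS_0$. Let $z\in\cS_i$, and suppose that $\rho(c_i)$ has been defined. Choose a polynomial $f$ over $K$, of degree less than $\ell$, which is close to $f_z$ at $v$ and close to $1$ at $v'$. Put $y=f(\rho(c_i))$ and $\rho(z)=y(y^*)^{-1}$. The field $K[\rho(c_i)]$ is stable under $*$, so $\rho(z)$ is a unitary element of it. At $v$, the element $\rho(z)$ is close to $\rho_0(z)$.

So $\rho$ is faithful. For $\gamma\ne1$ the element $\rho(\gamma)-1$ is invertible in $D$, and hence $\gamma$ fixes no point of the sphere. By Lemma~\ref{anisotropic}, every nonabelian subgroup of $\rho(\Gamma)$ contains two elements of $\SU(\ell)$ which generate a Zariski-dense, hence dense, subgroup. A finitely generated dense subgroup of $\SU(\ell)$ with algebraic entries has a spectral gap, by the theorem of Bourgain and Gamburd \cite{BoG}.
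\end{proof}

\end{document}
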